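\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath, amssymb, amsthm, mathtools}
\usepackage[colorlinks, citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}

\newtheorem{innercustomtheorem}{Theorem}
\newenvironment{customtheorem}[1]
  {\renewcommand\theinnercustomtheorem{#1}\innercustomtheorem}
  {\endinnercustomtheorem}
\newtheorem{innercustomcorollary}{Corollary}
\newenvironment{customcorollary}[1]
  {\renewcommand\theinnercustomcorollary{#1}\innercustomcorollary}
  {\endinnercustomcorollary}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
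\newcommand{\T}{\mathcal T}
\DeclareMathOperator{\area}{area}

\begin{document}

\title[Digits of convergents]{Digits of convergents via gaps and triangle packings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In 1939, Erd\H{o}s and Mahler studied how special, from the multiplicative point of view, the denominators $q_n$ of the convergents to a real number can be. The corresponding problem for digits is to decide how sparse the expansions of the $q_n$ in a fixed base can be. Results of Stewart and of Bugeaud and Nguyen address it for algebraic numbers. Here we treat arbitrary irrational numbers. We show that for every $\epsilon>0$ there is $c>0$ such that only $O((\log Q)^\epsilon)$ denominators $q_n\leq Q$ have at most $(\log Q)^c$ non-zero digits. For badly approximable numbers we solve the problem on average. The integers $q_1,\ldots,q_N$ have altogether $\gg N^{\log3/\log2}$ non-zero digits, even if negative digits are allowed, and with signed digits the Kempner number attains this order of magnitude. The proofs are elementary and all constants are effective.
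\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{section: introduction}

The denominators of the convergents
\[
\frac{p_n}{q_n}=[a_0;a_1,\ldots,a_n]
\]
to an irrational number $\xi$ are singled out by an archimedean property, and it is an old problem to find out what arithmetic structure they can have. Any positive integer is a denominator for some $\xi$, so nothing can be said in general about a single $q_n$. However, the $q_n$ are tied together by the recurrence $q_n=a_nq_{n-1}+q_{n-2}$. One therefore expects that \emph{many} of them can have a special shape only if the partial quotients are enormous.

An early theorem of this kind is due to Erd\H{o}s and Mahler~\cite{EM}: if the greatest prime factor of $q_{n-1}q_nq_{n+1}$ is bounded for infinitely many $n$, then $\xi$ is a Liouville number. For algebraic $\xi$, Ridout's theorem~\cite{Ridout} shows that the greatest prime factor of $q_n$ tends to infinity. Besides having only small prime factors, the simplest way for an integer to be special is to have few non-zero digits in a given base. When $\xi$ is quadratic, $(q_n)$ splits into linear recurrence sequences, and Stewart's application~\cite{Stewart} of linear forms in logarithms gives $\gg\log n/\log\log n$ non-zero digits. For an arbitrary algebraic irrational $\xi$, Bugeaud and Nguyen~\cite{BN} deduced from the Subspace Theorem that the number of non-zero digits of $q_n$ tends to infinity.

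Such statements do not extend to all numbers with small partial quotients. The standard example is the \emph{Kempner number}
\[
\xi_b=\sum_{j\geq0}b^{-2^j},
\]
whose partial quotients are bounded~\cite{Shallit} although its partial sums are approximations of the best possible order. Its other convergents are unusually sparse as well. For the corresponding formal power series, the denominators have coefficients in $\{0,\pm1\}$~\cite{ALMPS}, and their terms are counted by Stern's diatomic sequence~\cite{AMF}. This leads to the following problem: \emph{how sparse can the denominators of a continued fraction be, and can a badly approximable number do better than $\xi_b$?}

We answer the second question, and we give a bound for the first that is uniform in $\xi$. Throughout, $b\geq2$ is an integer. Sparseness is measured as follows.

\begin{definition}\label{definition: weight}
The \emph{weight} $w(u)$ of an integer $u$ is the least number of non-zero terms in a finite expansion
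\[
u=\sum_{t\geq0}d_tb^t,\qquad d_t\in\Z,\quad |d_t|<b.
\]
\end{definition}

The weight of a positive integer does not exceed the number of its non-zero digits in base $b$. All our lower bounds therefore hold for the latter quantity too.

Our first theorem counts denominators of small weight and makes no assumption on $\xi$. We write
\[
\mathrm{S}(\xi,k,Q)=\left|\{n\geq1: q_n\leq Q,\ w(q_n)\leq k\}\right|.
\]
The trivial bound is $\mathrm{S}(\xi,k,Q)\ll\log Q$.

\begin{customtheorem}{A}\label{theorem: counting}
There is a constant $C\geq2$, depending only on $b$, such that
\[
\mathrm{S}(\xi,k,Q)\leq\left(\frac{C}{\eta}\right)^{3+2\log_2k}(\log Q)^{\eta}
\]
for every irrational number $\xi$ and all real numbers $k\geq1$, $Q\geq3$ and $0<\eta\leq1$.
\end{customtheorem}

The proof starts from a gap principle, familiar from Lenstra's work on lacunary polynomials~\cite{Lenstra}: a linear relation with small coefficients between sparse expansions holds separately between their blocks of digits. We deduce that isolated blocks of digits in nearby denominators form a solution of the recurrence in their own right. Such a solution grows too fast to remain a single short block, except at very few indices. Thus blocks keep splitting, and an induction on scales counts the splittings.

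Two choices of $\eta$ give the following statement.

\begin{customcorollary}{A.1}\label{corollary: counting}
Let $\xi$ be an irrational number.
\begin{itemize}
\item[(i)] For $k\geq1$ and $Q\geq16$, we have
\[
\mathrm{S}(\xi,k,Q)\leq 3\,(C\log\log Q)^{3+2\log_2k}.
\]
\item[(ii)] Let $\lambda\geq1$, and assume that $\log q_n\leq n^\lambda$ for all large $n$. For every $\epsilon>0$ there is $c=c(b,\lambda,\epsilon)>0$ such that, for $N$ large enough, we have $w(q_n)>N^c$ for all but at most $N^\epsilon$ indices $n\leq N$.
\end{itemize}
\end{customcorollary}

A power of $\log\log Q$ is needed in (i), as is shown by the partial sums of $\sum_{j\geq0}b^{-3^j}$. The hypothesis of (ii) holds for all badly approximable numbers, for $e$, and for almost every real number.

Our second theorem concerns the total weight of the first $N$ denominators. Here the exact exponent can be found. We set
\[
\gamma=\frac{\log3}{\log2}=1.5849\ldots
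\]

\begin{customtheorem}{B}\label{theorem: average}
There is an absolute constant $c>0$ with the following property. Let $\xi$ be an irrational number, let $N\geq1$, and let $A=\max\{a_1,\ldots,a_N\}$. Then
\[
\sum_{n=1}^Nw(q_n)\geq c\left(\frac{\log q_N}{\log(bA)}\right)^{\gamma}.
\]
In particular, this sum is $\gg N^\gamma$ if $\xi$ is badly approximable, and it is at least $N^{\gamma-o(1)}$ if $\log a_n\leq n^{o(1)}$.
\end{customtheorem}

To prove Theorem~\ref{theorem: average}, we write the expansions of $q_1,q_2,\ldots$ side by side and observe that the gaps assemble into disjoint triangles with a common orientation. A similar picture, for products of powers of $2$ and $3$ modulo one, appears in Tao's work on the Collatz map~\cite[\S7]{Tao}. The exponent $\gamma$ is the one in a theorem of Eggleston~\cite{Eggleston}: if disjoint inverted triangles are removed from an equilateral triangle, then what remains has Hausdorff dimension at least $\gamma$. We need a finite form of this theorem in which one side of the large triangle may be crossed. We prove it directly, by lifting the triangles to disjoint boxes in $\R^3$.

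Our last theorem shows that Theorem~\ref{theorem: average} is sharp in every base.

\begin{customtheorem}{C}\label{theorem: Kempner}
The denominators of the convergents to the badly approximable number $\xi_b$ satisfy
\[
\sum_{n=1}^Nw(q_n)\asymp N^{\gamma},
\]
where the implied constants depend only on $b$.
\end{customtheorem}

Thus, up to a constant factor, no badly approximable number has sparser convergents on average than the Kempner number. The upper bound in Theorem~\ref{theorem: Kempner} is a numerical counterpart of the results of~\cite{ALMPS,AMF} recalled above, and we include a short proof.

\begin{remark}
These results have three limitations. First, they give no lower bound at every index, so they do not contain the theorems of~\cite{Stewart,BN}. Second, although Theorem~\ref{theorem: counting} applies to algebraic numbers of degree at least three, the growth hypothesis of Corollary~\ref{corollary: counting}(ii) is not known for any of them. Third, Theorem~\ref{theorem: Kempner} relies on signed digits. We do not know whether $\gamma$ is also the best exponent for the ordinary non-zero digits.
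\end{remark}

The plan of the article is as follows. In Section~\ref{section: marked}, we replace the weight by a quantity that can be localized. Section~\ref{section: counting} contains the study of isolated blocks and the proofs of Theorem~\ref{theorem: counting} and Corollary~\ref{corollary: counting}. In Section~\ref{section: average}, we establish the packing inequality and deduce Theorem~\ref{theorem: average}. The Kempner number is treated in Section~\ref{section: Kempner}.

\section{Marked positions}\label{section: marked}

Signed expansions are not unique, so it is convenient to locate digits without choosing one. We write $\|x\|$ for the distance from $x$ to the nearest integer.

\begin{definition}
Let $u$ be an integer. A position $i\in\Z$ is \emph{marked} for $u$ if $\|ub^{-i}\|\geq1/(2b)$. The set of marked positions is denoted by $\M(u)$.
\end{definition}

\begin{lemma}\label{lemma: marked}
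Let $u$ be a positive integer. Then $|\M(u)|\leq2w(u)$, and $\M(u)$ meets the interval $[1,1+\log_bu]$.
\end{lemma}

\begin{proof}
Take an expansion as in Definition~\ref{definition: weight} with $w(u)$ non-zero terms, and set $d_t=0$ for $t<0$. If $d_{i-1}=d_{i-2}=0$, then
\[
\|ub^{-i}\|\leq\sum_{0\leq t\leq i-3}(b-1)b^{t-i}<b^{-2}\leq\frac1{2b}\cdot
\]
This gives the first assertion. For the second, the least $i\geq1$ such that $b^i\nmid u$ satisfies $\|ub^{-i}\|\geq1/b$ and $i\leq1+\log_bu$.
\end{proof}

Conversely, an interval without marked positions behaves like a run of zeros.

\begin{lemma}\label{lemma: gap}
Let $i_1\leq i_2$ be integers such that $\M(u)\cap[i_1,i_2]=\emptyset$. Then there is $v\in b^{i_2}\Z$ such that $|u-v|<b^{i_1-1}/2$.
\end{lemma}

\begin{proof}
Let $v$ be the element of $b^{i_2}\Z$ nearest to $u$. We prove that $|u-v|<b^{i-1}/2$ for $i=i_2,i_2-1,\ldots,i_1$. For $i=i_2$, this says that $i_2$ is not marked. If it holds for some $i>i_1$, then $v$ is also the element of $b^{i-1}\Z$ nearest to $u$. Since $i-1$ is not marked, we get $|u-v|<b^{i-2}/2$.
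\end{proof}

\section{Counting result}\label{section: counting}

This section is devoted to Theorem~\ref{theorem: counting}. We fix an irrational number $\xi$, use the conventions $(p_{-1},q_{-1})=(1,0)$ and $(p_0,q_0)=(a_0,1)$, and set
\[
T_n=\log_bq_n\quad\text{and}\quad\M_n=\M(q_n)\qquad(n\geq0).
\]

\subsection{Diophantine prerequisites}

By a \emph{solution} we mean a real sequence $(u_n)_{n\geq-1}$ such that $u_n=a_nu_{n-1}+u_{n-2}$ for all $n\geq1$. The solutions are the sequences $u_n=xp_n+yq_n$ with $x,y\in\R$. Such a solution is \emph{primitive} if $x$ and $y$ are coprime integers. We set
\[
D(m,n)=p_mq_n-p_nq_m,
\]
so that $D(n,n+1)=\pm1$. The following facts are classical.

\begin{lemma}\label{lemma: D}
Let $l,m,n\geq-1$ be integers.
\begin{itemize}
\item[(i)] If $m<n$, then $q_n/(2q_{m+1})\leq|D(m,n)|\leq q_n/q_{m+1}$.
\item[(ii)] Every solution satisfies $D(m,n)u_l+D(n,l)u_m+D(l,m)u_n=0$.
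\item[(iii)] If $u$ is primitive and $m\neq n$, then $\gcd(u_m,u_n)$ divides $D(m,n)$.
\end{itemize}
\end{lemma}

\begin{proof}
Assertion (i) is clear if $n=m+1$. Otherwise, we have $p_n/q_n=(zp_{m+1}+p_m)/(zq_{m+1}+q_m)$ with $z=[a_{m+2};\ldots,a_n]\geq1$. Hence $|D(m,n)|/q_n=z/(zq_{m+1}+q_m)$, and (i) follows. Assertion (ii) expresses the vanishing of a $3\times3$ determinant with dependent columns. For (iii), we note that
\[
xD(m,n)=u_mq_n-u_nq_m\quad\text{and}\quad yD(m,n)=p_mu_n-p_nu_m.\qedhere
\]
\end{proof}

Next, we show that an integer solution is large away from one turning point.

\begin{lemma}\label{lemma: growth}
Let $u$ be a primitive solution. There is an integer $\ell\geq-1$ such that
\[
|u_n|\geq\frac{q_n}{2q_{\ell+2}}\quad\text{for }n\geq\ell+2,
\qquad
|u_n|\geq\frac{q_\ell}{2q_{n+1}}\quad\text{for }-1\leq n<\ell.
\]
\end{lemma}

\begin{proof}
As long as the signs of the $u_n$ alternate strictly, we have
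\begin{equation}\label{eq: backward}
|u_{n-1}|=a_{n+1}|u_n|+|u_{n+1}|,
\end{equation}
so that the positive integers $|u_n|$ decrease. Hence there is a least $\ell\geq-1$ with $u_\ell u_{\ell+1}\geq0$.

From the index $\ell$ on, the numbers $|u_n|$ satisfy the recurrence that defines solutions, and $|u_{\ell+2}|\geq1$. The numbers $|D(\ell+1,n)|$, $n\geq\ell+1$, satisfy the same recurrence and start with $0,1$. Thus $|u_n|\geq|D(\ell+1,n)|$ for $n\geq\ell+1$.

If $\ell\geq0$, then $|u_{\ell-1}|\geq1$ and~\eqref{eq: backward} holds for $0\leq n<\ell$. The numbers $|D(n,\ell)|$ also satisfy~\eqref{eq: backward} in this range, and they take the values $0,1$ at $n=\ell,\ell-1$. Thus $|u_n|\geq|D(n,\ell)|$ for $n\leq\ell$. We conclude by Lemma~\ref{lemma: D}(i).
\end{proof}

\subsection{Isolated blocks}

The next proposition is the main step. It says that few denominators of comparable size can display a single short block in a given window. All squares below have sides parallel to the axes.

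\begin{proposition}\label{proposition: isolated}
Let $R,r\geq1$ and $i_0$ be integers, and let $J\subset\R$ be a half-open interval of length $R$. Set $I=[i_0,i_0+R)$ and $I'=[i_0-2R,i_0+3R)$. Let $\N$ be the set of indices $n\geq1$ such that
\[
T_n\in J,\qquad \M_n\cap I\neq\emptyset,\qquad \operatorname{diam}(\M_n\cap I')\leq r.
\]
Then the set $\{(T_n,t):n\in\N,\ t\in\M_n\cap I'\}$ can be covered by $O(\log(2+R/r))$ squares of side $r$. The implied constant is absolute.
\end{proposition}

\begin{proof}
The assertion is clear if $R<r+2$ or $|\N|\leq1$, so we exclude these cases. For each $n\in\N$, we choose $t_n\in\M_n\cap I$. It suffices to cover the points $(T_n,t_n)$.

The set $\M_n$ meets neither $[i_0-2R,t_n-r-1]$ nor $[t_n+r+1,i_0+3R-1]$. Lemma~\ref{lemma: gap} provides $v_n\in b^{t_n-r-1}\Z$ and $z_n\in b^{i_0+3R-1}\Z$ such that
\[
|q_n-v_n|<\tfrac12b^{i_0-2R-1}\quad\text{and}\quad|q_n-z_n|<\tfrac12b^{t_n+r}.
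\]
We set $x_n=q_n-v_n$ and $y_n=v_n-z_n$, so that $q_n=x_n+y_n+z_n$. If $y_n$ were zero, we would have $\|q_nb^{-t_n}\|\leq|x_n|b^{-t_n}<1/(2b)$, whereas $t_n$ is marked. Therefore
\begin{equation}\label{eq: block}
y_n=c_nb^{t_n-r-1}\quad\text{with }c_n\in\Z\text{ and }1\leq|c_n|<b^{2r+1}.
\end{equation}

\begin{claim}\label{claim: solution}
There are a primitive solution $u$ and a non-zero rational number $\mu$ such that $y_n=\mu u_n$ for all $n\in\N$.
\end{claim}

\begin{proof}[Proof of the claim]
For $l,m,n\in\N$, consider the linear form
\[
\Lambda(x)=D(m,n)x_l+D(n,l)x_m+D(l,m)x_n.
\]
By Lemma~\ref{lemma: D}, its coefficients are integers of absolute value at most $b^R$, and $\Lambda(x)+\Lambda(y)+\Lambda(z)=0$. The last two terms lie in $b^{i_0-r-1}\Z$, while
\[
|\Lambda(x)|<\tfrac32b^{i_0-R-1}<b^{i_0-r-1}.
\]
Thus $\Lambda(x)=0$, and so $\Lambda(y)\in b^{i_0+3R-1}\Z$. On the other hand,
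\[
|\Lambda(y)|<3b^{i_0+2R+r-1}<b^{i_0+3R-1}
\]
because $R\geq r+2$. Hence $\Lambda(y)=0$.

Now fix distinct $l,m\in\N$. Since $D(l,m)\neq0$, there is a rational solution taking the values $y_l$ and $y_m$ at $l$ and $m$. By Lemma~\ref{lemma: D}(ii) and the relation $\Lambda(y)=0$, it takes the value $y_n$ at every $n\in\N$. It is non-zero, so it is a rational multiple of a primitive solution.
\end{proof}

Let $m,n\in\N$ be distinct, with $t_m\leq t_n$. By~\eqref{eq: block}, we have $u_m/u_n=c_m/(c_nb^{t_n-t_m})$, so $u_m/\gcd(u_m,u_n)$ divides $c_m$. Using Lemma~\ref{lemma: D}(i) and (iii), we obtain
\begin{equation}\label{eq: gcd}
\min\{|u_m|,|u_n|\}\leq b^{2r+1+|T_n-T_m|}\quad\text{for all distinct }m,n\in\N.
\end{equation}

Let $\ell$ be given by Lemma~\ref{lemma: growth}. We set aside the index $\ell+1$, which accounts for at most one square, and split the rest of $\N$ into two parts
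\[
\N^-=\{n\in\N:n\leq\ell\}\quad\text{and}\quad\N^+=\{n\in\N:n\geq\ell+2\}.
\]
We set $f_n=T_\ell-T_n$ on $\N^-$ and $f_n=T_n-T_{\ell+2}$ on $\N^+$. These numbers are non-negative. If $l<m<n$ lie in the same part, then
\begin{equation}\label{eq: three indices}
\min\{f_l,f_n\}\leq|f_n-f_l|+2r+2.
\end{equation}
Indeed, Lemma~\ref{lemma: growth} shows that $\log_b|u_l|$ and $\log_b|u_m|$ are both at least $f_l-1$ in the case of $\N^+$. In the case of $\N^-$, they are both at least $T_\ell-T_{m+1}-1\geq f_n-1$. It remains to apply~\eqref{eq: gcd} to $l$ and $m$, noting that $T_m-T_l\leq|f_n-f_l|$.

Set $\rho=4r+4$. By~\eqref{eq: three indices}, each part contains at most two indices with $f_n\in[x,3x/2)$, for any given $x\geq\rho$. Since $|f_n-f_l|<R$, each part also contains at most two indices with $f_n\geq R+\rho$. Hence only $O(\log(2+R/r))$ indices satisfy $f_n\geq\rho$, and we use one square for each of them.

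Finally, consider the indices of one part with $f_n<\rho$. Their $T_n$ lie in an interval of length $\rho$. By~\eqref{eq: gcd}, all but at most one of them satisfy $1\leq|u_n|\leq b^{2r+1+\rho}$. For these, Claim~\ref{claim: solution} and~\eqref{eq: block} give $t_n=\log_b|\mu|+O(r)$. So $O(1)$ further squares are enough.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem: counting}}

We now apply Proposition~\ref{proposition: isolated} at all dyadic scales.

\begin{proof}[Proof of Theorem~\ref{theorem: counting}]
A \emph{square of level} $j\geq0$ is a product $B=J\times I$ of two intervals of the form $[m2^j,(m+1)2^j)$ with $m\in\Z$. We denote by $I'$ (resp. $I^*$) the interval obtained by extending $I$ by $2\cdot2^j$ (resp. $3\cdot2^j$) on each side. We say that an index $n\geq1$ \emph{meets} $B$ if $T_n\in J$ and $\M_n\cap I\neq\emptyset$. In this case, we set
\[
\sigma_n(B)=|\M_n\cap I^*|\geq1.
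\]
For a real number $p>0$ to be chosen below, we define
\[
\Phi_j=\sup_{B\text{ of level }j}\ \sum_{n\text{ meets }B}\sigma_n(B)^{-p}.
\]

\begin{claim}\label{claim: recursion}
There are constants $C_0,C_1\geq1$, depending at most on $b$, such that for all $j\geq0$,
\[
\Phi_j\leq C_1(j+1)+C_02^{-p}\sum_{0\leq l<j}(j-l)\Phi_l.
\]
\end{claim}

\begin{proof}[Proof of the claim]
Let $B=J\times I$ have level $j$. We sort the indices meeting $B$ according to
\[
\delta_n=\operatorname{diam}(\M_n\cap I')<5\cdot2^j.
\]
Since $q_{n+2}\geq2q_n$, an interval of length $16$ contains at most $32\log_2b+2$ of the numbers $T_n$, $n\geq1$. Proposition~\ref{proposition: isolated} with $r=16$ therefore shows that at most $C_1(j+1)$ indices satisfy $\delta_n<16$. Each of them contributes at most $1$.

Every other index satisfies $2^{l+4}\leq\delta_n<2^{l+5}$ for some $l$ with $0\leq l\leq j-2$. We fix $l$. For such an index $n$, let $t$ and $t'$ be the extreme points of $\M_n\cap I'$. Let $B_1=J_1\times I_1$ and $B_2=J_1\times I_2$ be the squares of level $l$ containing $(T_n,t)$ and $(T_n,t')$. The intervals $I_1^*$ and $I_2^*$ lie within distance $4\cdot2^l\leq2^j$ of $t$ and $t'$, respectively. They are therefore disjoint and contained in $I^*$. It follows that
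\[
\sigma_n(B)\geq2\min\{\sigma_n(B_1),\sigma_n(B_2)\},
\]
whence
\[
\sigma_n(B)^{-p}\leq2^{-p}\left(\sigma_n(B_1)^{-p}+\sigma_n(B_2)^{-p}\right).
\]
By Proposition~\ref{proposition: isolated} with $r=2^{l+5}$, the squares $B_1$ and $B_2$ belong to a family of at most $C_0(j-l)$ squares of level $l$ which does not depend on $n$. The indices under consideration thus contribute at most $C_02^{-p}(j-l)\Phi_l$.
\end{proof}

For $0<\eta\leq1$, we have
\[
j+1\leq\frac2\eta\,2^{\eta j}\quad\text{and}\quad\sum_{m\geq1}m2^{-\eta m}\leq\frac1{(1-2^{-\eta})^2}\leq\frac4{\eta^2}\cdot
\]
We choose $p$ so that $2^p=8C_0/\eta^2$. Claim~\ref{claim: recursion} then gives, by induction on $j$,
\[
\Phi_j\leq\frac{4C_1}{\eta}\,2^{\eta j}.
\]

Let $j$ be the least integer with $2^j>1+\log_bQ$, so that $2^j\leq5\log Q$. By Lemma~\ref{lemma: marked}, every index counted by $\mathrm{S}(\xi,k,Q)$ meets the square $B=[0,2^j)^2$ and satisfies $\sigma_n(B)\leq2k$. Therefore
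\[
\mathrm{S}(\xi,k,Q)\leq(2k)^p\Phi_j\leq\left(\frac{8C_0}{\eta^2}\right)^{1+\log_2k}\frac{20C_1}{\eta}(\log Q)^\eta.
\]
This proves the theorem with $C=\max\{\sqrt{8C_0},20C_1\}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{corollary: counting}]
For (i), we take $\eta=1/\log\log Q$. For (ii), we take $Q=\exp(N^\lambda)$, $k=N^c$ and $\eta=\min\{1,\epsilon/(3\lambda)\}$. For large $N$, the number of exceptional indices is then at most
\[
(C/\eta)^3N^{2c\log_2(C/\eta)+\epsilon/3},
\]
and it suffices to choose $c$ with $2c\log_2(C/\eta)=\epsilon/3$.
\end{proof}

\section{Average result}\label{section: average}

We turn to Theorem~\ref{theorem: average}. Its proof does not use Theorem~\ref{theorem: counting}. It rests on an inequality for packings of triangles, which we establish first. In this section all implied constants are absolute, and $x_+=\max\{x,0\}$.

\subsection{Geometric prerequisites}

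For $r\geq0$, let $\Pi_r\subset\R^3$ be the plane $x_1+x_2+x_3=-r$, on which area is measured by $2\,dx_1\,dx_2$. In $\Pi_0$, we consider the wedge and the triangle
\[
W=\{x\in\Pi_0:x_1\geq0,\ x_2\geq0\},\qquad\Delta_X=\{x\in W:x_3\geq-X\}.
\]
Thus $\area(\Delta_X)=X^2$. An \emph{inverted triangle} is a set
\[
\nabla=\{x\in\Pi_0:x_1<c_1,\ x_2<c_2,\ x_3<c_3\},
\]
where $c_1,c_2,c_3$ are real numbers whose sum $s$ is positive. Its area is $s^2$. For $h>0$, we denote by $\nabla^h$ the possibly empty set obtained on replacing each $c_j$ by $c_j-h$.

\begin{proposition}\label{proposition: packing}
Let $X,h>0$, and let $\mathcal F$ be a family of pairwise disjoint inverted triangles contained in $W$. Then the set $E=\Delta_X\setminus\bigcup_{\nabla\in\mathcal F}\nabla^h$ satisfies
\[
\area(E)+hX\gg h^{2-\gamma}X^{\gamma}.
\]
\end{proposition}

\begin{proof}
To a triangle $\nabla\in\mathcal F$ with parameters $c_1,c_2,c_3$ and $s$, we attach the number $t=\min\{s,c_3+X\}$. If $t\leq h$, then $\nabla^h$ does not meet $\Delta_X$, and we discard $\nabla$. For each remaining triangle, the strip $\nabla\cap\{x_3\geq c_3-h\}$ lies in $E$ and has area $s^2-(s-h)^2\geq sh$. So only finitely many triangles remain, and all sums below run over them. Writing $\omega$ for the area of the part of $\Delta_X$ that they leave uncovered, we have
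\begin{equation}\label{eq: strips}
\omega+h\sum s\leq\area(E).
\end{equation}
The infimum of $x_j$ on $\nabla$ is $c_j-s$. The inclusion $\nabla\subset W$ thus gives $c_1,c_2\geq s$, and then $s\leq-c_3<X$.

We lift $\nabla$ to the open box
\[
\mathcal B(\nabla)=(c_1-s,c_1)\times(c_2-s,c_2)\times(c_3-t,c_3).
\]
This box is contained in the octant $\{x_1\geq0,\ x_2\geq0,\ x_3\geq-X\}$, and its section by $\Pi_0$ is $\nabla\cap\{x_3>-X\}$.

\begin{claim}
The boxes $\mathcal B(\nabla)$ are pairwise disjoint.
\end{claim}

\begin{proof}[Proof of the claim]
Suppose that $x\in\mathcal B(\nabla)\cap\mathcal B(\nabla')$, and let $c_1',c_2',c_3'$ be the parameters of $\nabla'$. After exchanging the two triangles if necessary, we have $c_i\leq c_i'$ for two of the three indices $i$. For the third index $j$, we have $c_j'>x_j>c_j-s$. Therefore
\[
\sum_{i=1}^3\min\{c_i,c_i'\}=s-(c_j-c_j')_+>0.
\]
This means that $\nabla$ meets $\nabla'$, so $\nabla=\nabla'$.
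\end{proof}

Let $r\geq0$. The section of the octant by $\Pi_r$ has area $(X-r)_+^2$. By inclusion--exclusion, the section of $\mathcal B(\nabla)$ has area
\[
g_\nabla(r)=(s+t-r)_+^2-(s-r)_+^2-2(t-r)_+^2.
\]
Hence
\begin{equation}\label{eq: sections}
\sum g_\nabla(r)\leq(X-r)_+^2\quad\text{and}\quad\sum g_\nabla(0)=X^2-\omega.
\end{equation}
For $x\geq0$, we set $\phi_r(x)=x^2-(x-r)_+^2$, and we define
\[
G(r)=\phi_r(X)-\sum\bigl(\phi_r(s+t)-\phi_r(s)-2\phi_r(t)\bigr).
\]
By~\eqref{eq: sections}, we have $G(r)\leq\omega$. Since $0\leq\phi_r(x)\leq2rx$, we also have $G(r)\leq2r(X+3\sum s)$. We use the first bound for $r\geq h$ and the second for $r<h$. Together with~\eqref{eq: strips} and $1<\gamma<2$, this gives
\begin{equation}\label{eq: upper integral}
\int_0^\infty G(r)r^{\gamma-3}\,dr\ll h^{\gamma-2}\left(\area(E)+hX\right).
\end{equation}

We now compute this integral. By homogeneity, $\int_0^\infty\phi_r(x)r^{\gamma-3}\,dr=\kappa x^\gamma$, where $0<\kappa<\infty$ is an absolute constant. Thus
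\[
\int_0^\infty G(r)r^{\gamma-3}\,dr=\kappa\left(X^\gamma-\sum s^\gamma\psi(t/s)\right),
\]
where $\psi(x)=(1+x)^\gamma-1-2x^\gamma$. The function $\psi$ is concave on $[0,1]$. As $2^\gamma=3$, it satisfies $\psi(1)=0$ and $\psi'(1)=-\gamma/2$. Consequently,
\[
s^\gamma\psi(t/s)\leq\frac\gamma2s^{\gamma-1}(s-t)\leq\frac\gamma2X^{\gamma-1}(s-t).
\]
If $t<s$, then $\nabla$ meets the side $x_3=-X$ of $\Delta_X$ in the segment $X-c_2<x_1<c_1$. These ranges of $x_1$ are disjoint subintervals of $[0,X]$ of length $s-t$, so $\sum(s-t)\leq X$. The integral is therefore at least $\kappa(1-\gamma/2)X^\gamma$. Comparing with~\eqref{eq: upper integral} completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem: average}}

It remains to construct a packing from the denominators.

\begin{proof}[Proof of Theorem~\ref{theorem: average}]
The statement involves only $a_1,\ldots,a_N$, so we may assume that $a_n=1$ for $n>N$. We may also assume that $q_N>1$. With the notation of Section~\ref{section: counting}, we set
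\[
X=T_N\quad\text{and}\quad H=\lceil\log_b(A+1)\rceil+2.
\]
Then $H\leq4\log_b(bA)$, and $T_{n+1}-T_n\leq H-2$ for all $n\geq0$.

The sequence $\theta_n=q_n\xi-p_n$ is a solution. It satisfies $|\theta_n|\leq1/q_{n+1}$ and $q_n\theta_{n+1}-q_{n+1}\theta_n=\pm1$. Given $T\geq0$, let $n=n(T)\geq0$ be the index with $T_n\leq T<T_{n+1}$. Then
\begin{equation}\label{eq: sizes}
q_m\leq b^{T+H-2}\quad\text{and}\quad|\theta_m|\leq b^{-T}\qquad\text{for }m\in\{n,n+1\}.
\end{equation}

Let $v$ be a solution with values in $\Z[1/b]$. We denote by $\nu(v)$ the supremum of the integers $j$ such that $v_m\in b^j\Z$ for all $m$. It is enough to check this condition at two consecutive indices. There are unique real numbers $\alpha(v)$ and $\beta(v)$ such that
\[
q_m-v_m=\alpha(v)q_m+\beta(v)\theta_m\quad\text{for all }m.
\]
We attach to $v$ the open convex set
\[
\T_v=\left\{(T,i)\in\R^2:i<\nu(v),\ |\alpha(v)|<b^{i-T-H},\ |\beta(v)|<b^{i+T-H}\right\}.
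\]
We identify $\R^2$ with $\Pi_0$ by means of
\[
x_1=2i,\qquad x_2=T-i+H,\qquad x_3=-T-i-H.
\]
In these coordinates, $\T_v$ is given by
\begin{equation}\label{eq: triangle}
x_1<2\nu(v),\qquad x_2<-\log_b|\alpha(v)|,\qquad x_3<-\log_b|\beta(v)|-2H,
\end{equation}
where some of the bounds may be infinite. The solutions $v=0$ and $v=q$ give the half-planes $\T_0=\{i>T+H\}$ and $\T_q=\{i<0\}$. The wedge $W$ is the complement of their union.

\begin{claim}\label{claim: disjoint}
A point $(T,i)$ with $T\geq0$ lies in at most one of the sets $\T_v$.
\end{claim}

\begin{proof}[Proof of the claim]
Let $n=n(T)$ and $m\in\{n,n+1\}$. If $(T,i)\in\T_v$, then~\eqref{eq: sizes} gives
\[
|q_m-v_m|<b^{i-2}+b^{i-H}\leq b^i/2.
\]
If the point also lies in $\T_{v'}$, then $|v_m-v_m'|<b^i$. Since $v_m-v_m'\in b^j\Z$ for some integer $j>i$, we get $v_m=v_m'$. Two solutions that agree at two consecutive indices are equal.
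\end{proof}

Let $\mathcal F$ be the family of those sets $\T_v$, $v\neq0,q$, that contain a point $(T,i)$ with $T>0$ and $i>H$. Such a set lies entirely in $\{T>0\}$. Otherwise, by convexity, it would contain a point $(0,i')$. It would then contain $(0,\max\{i,i'\})$, which belongs to $\T_0$, in contradiction with Claim~\ref{claim: disjoint}.

By the same claim, the members of $\mathcal F$ are pairwise disjoint and contained in $W$. The three bounds in~\eqref{eq: triangle} are finite for each of them. The first is finite because $v\neq0$, and if one of the other two were infinite, then $x_1$ would not be bounded below on $\T_v$. Hence Proposition~\ref{proposition: packing} applies to $\mathcal F$. We take $h=H$ and let $E$ be the corresponding set.

\begin{claim}\label{claim: residual}
Let $(T,i)\in E$ with $i>H$. Then $0<T<X$, and $i$ lies within distance $3H$ of $\M_n\cup\M_{n+1}$, where $n=n(T)$.
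\end{claim}

\begin{proof}[Proof of the claim]
The bounds for $T$ follow from $x_2\geq0$ and $x_3\geq-X$. Suppose that $[i-3H,i+3H]$ meets neither $\M_n$ nor $\M_{n+1}$. By Lemma~\ref{lemma: gap}, there are $v_n,v_{n+1}\in b^{\lfloor i+3H\rfloor}\Z$ such that the differences $e_m=q_m-v_m$ satisfy $|e_m|<b^{i-3H}/2$ for $m\in\{n,n+1\}$. We extend these two values to a solution $v$. Then $\nu(v)>i+3H-1$, and~\eqref{eq: sizes} gives
\begin{align*}
|\alpha(v)|&=|e_n\theta_{n+1}-e_{n+1}\theta_n|<b^{i-T-3H},\\
|\beta(v)|&=|e_nq_{n+1}-e_{n+1}q_n|<b^{i+T-2H}.
\end{align*}
So $(T,i)$ satisfies each inequality of~\eqref{eq: triangle} with a margin greater than $H$. As this point lies in $W$, we have $v\neq0,q$. Therefore $\T_v\in\mathcal F$ and $(T,i)\in\T_v^H$, which contradicts the definition of $E$.
\end{proof}

The part of $\Delta_X$ where $i\leq H$ has area $O(HX)$. By Claim~\ref{claim: residual}, the rest of $E$ is covered by the rectangles
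\[
[T_n,T_{n+1})\times[t-3H,t+3H],\qquad0\leq n<N,\quad t\in\M_n\cup\M_{n+1}.
\]
Each of them has area $O(H^2)$. Proposition~\ref{proposition: packing} and Lemma~\ref{lemma: marked} now give
\[
\left(\frac XH\right)^\gamma\ll\frac{\area(E)+HX}{H^2}\ll\frac XH+\sum_{n=0}^Nw(q_n).
\]
Since $w(q_0)=1$ and $X/H\leq N\leq\sum_{n=1}^Nw(q_n)$, the right-hand side is at most $3\sum_{n=1}^Nw(q_n)$. This proves the inequality of the theorem. The last assertions follow from $\log q_N\gg N$ for $N\geq2$.
\end{proof}

\section{Proof of Theorem~\ref{theorem: Kempner}}\label{section: Kempner}

We finish with the Kempner number. We first construct approximations to it from a recurrence with signs, a variant of the folded continued fractions of~\cite{ALMPS,AMF}. We then compare them with the true convergents.

Define signs $\varepsilon_n$ by
\[
\varepsilon_1=1,\qquad\varepsilon_{2n}=\varepsilon_n\varepsilon_{2n-1},\qquad\varepsilon_{2n+1}=-\varepsilon_{2n}\qquad(n\geq1),
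\]
and polynomials $U_n\in\Z[Z]$ by
\begin{equation}\label{eq: U}
U_0=0,\qquad U_1=1,\qquad U_{n+1}=ZU_n-\varepsilon_nU_{n-1}\qquad(n\geq1).
\end{equation}
Let $L_n$ be the sum of the absolute values of the coefficients of $U_n$.

\begin{lemma}\label{lemma: Stern}
For $n\geq0$, we have
\[
U_{2n}(Z)=ZU_n(Z^2)\quad\text{and}\quad U_{2n+1}(Z)=U_{n+1}(Z^2)+\varepsilon_{2n+1}U_n(Z^2).
\]
Moreover, $L_1+\cdots+L_N\leq3N^\gamma$ for all $N\geq1$.
\end{lemma}

\begin{proof}
Three consecutive instances of~\eqref{eq: U} give, for $n\geq1$,
\begin{align*}
U_{2n+2}&=(Z^2-\varepsilon_{2n}-\varepsilon_{2n+1})U_{2n}-\varepsilon_{2n}\varepsilon_{2n-1}U_{2n-2}\\
&=Z^2U_{2n}-\varepsilon_nU_{2n-2}.
\end{align*}
As $U_0=0$ and $U_2=Z$, the first identity follows by induction. The second then follows from $ZU_{2n+1}=U_{2n+2}+\varepsilon_{2n+1}U_{2n}$. Thus $L_{2n}=L_n$ and $L_{2n+1}\leq L_n+L_{n+1}$. By induction, $L_1+\cdots+L_{2^j}\leq3^j$ for all $j\geq0$, which implies the last assertion.
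\end{proof}

For a real number $z\geq4$, an induction based on~\eqref{eq: U} shows that
\begin{equation}\label{eq: U growth}
0<3U_n(z)\leq U_{n+1}(z)\leq(z+1)U_n(z)\qquad(n\geq1).
\end{equation}
We set $\pi_n=\varepsilon_1\cdots\varepsilon_n$.

\begin{lemma}\label{lemma: series}
For $z\geq4$, we have
\[
\sum_{n\geq1}\frac{\pi_n}{U_n(z)U_{n+1}(z)}=z\sum_{j\geq1}z^{-2^j}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq: U growth}, the series on the left converges absolutely and its sum $F(z)$ is bounded for $z\geq4$. Its first term is $1/z$. Since $\pi_{2n}=\pi_n$, Lemma~\ref{lemma: Stern} shows that the terms of index $2n$ and $2n+1$ add up to
\[
\frac{\pi_nz}{U_{2n}(z)U_{2n+2}(z)}=\frac{\pi_n}{zU_n(z^2)U_{n+1}(z^2)}\cdot
\]
Hence $F(z)/z=z^{-2}+F(z^2)/z^2$, and we iterate this relation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: Kempner}]
The implied constants in this proof depend only on $b$. We set $z=b^2$ and $V_m=U_m(z)$. Let $(P_m)_{m\geq0}$ be the integer sequence that satisfies the same recurrence as $(V_m)_{m\geq0}$, with $P_0=-1$ and $P_1=b+1$. Then
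\[
P_{m+1}V_m-P_mV_{m+1}=\pi_m.
\]
By Lemma~\ref{lemma: series}, the quotient $P_m/V_m$ tends to
\[
b+1+z\sum_{j\geq1}z^{-2^j}=z\xi_b.
\]
Bounding the tail of the series by~\eqref{eq: U growth}, we get $|V_mz\xi_b-P_m|\leq1/V_m$ for $m\geq1$.

Let $p$ and $q\geq1$ be integers, and set $\delta_m=zpV_m-qP_m\in\Z$. For $m\geq1$, we have
\begin{equation}\label{eq: comparison}
|\delta_m|\leq zV_m|q\xi_b-p|+\frac q{V_m}
\quad\text{and}\quad
q=\pm(\delta_mV_{m+1}-\delta_{m+1}V_m).
\end{equation}
First, take the least $m$ with $V_m\geq2q$. Then $V_{m+1}\ll q$, and one of $\delta_m,\delta_{m+1}$ is non-zero. Hence $|q\xi_b-p|\gg1/q$. This recovers the fact that $\xi_b$ is badly approximable, and the lower bound of the theorem follows from Theorem~\ref{theorem: average}.

Next, take $(p,q)=(p_n,q_n)$, and let $m=m(n)\geq1$ be defined by $V_m\leq q_n<V_{m+1}$. By~\eqref{eq: U growth} and~\eqref{eq: comparison}, the integers $\delta_m$ and $\delta_{m+1}$ are bounded. So $q_n$ is a sum of $O(L_m+L_{m+1})$ terms of the form $\pm b^t$, $t\geq0$, with repetitions allowed. A shortest such sum contains neither two opposite terms nor $b$ equal terms, and it therefore gives an expansion as in Definition~\ref{definition: weight}. Thus
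\[
w(q_n)\ll L_{m(n)}+L_{m(n)+1}.
\]
Since $q_{n+2}\geq2q_n$, the map $n\mapsto m(n)$ takes each value $O(1)$ times. Since the partial quotients are bounded, we have $m(n)\ll n$. Lemma~\ref{lemma: Stern} now gives $\sum_{n=1}^Nw(q_n)\ll N^\gamma$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALMPS}
J.-P. Allouche, A. Lubiw, M. Mend\`es France, A. J. van der Poorten, and J. Shallit.
Convergents of folded continued fractions.
\emph{Acta Arith.}, 77:77--96, 1996.

\bibitem{AMF}
J.-P. Allouche and M. Mend\`es France.
Lacunary formal power series and the Stern--Brocot sequence.
\emph{Acta Arith.}, 159:47--61, 2013.

\bibitem{BN}
Y. Bugeaud and K. D. Nguyen.
Some arithmetical properties of convergents to algebraic numbers.
\emph{Pacific J. Math.}, 326:17--36, 2023.

\bibitem{Eggleston}
H. G. Eggleston.
On closest packing by equilateral triangles.
\emph{Proc. Cambridge Philos. Soc.}, 49:26--30, 1953.

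\bibitem{EM}
P. Erd\H{o}s and K. Mahler.
Some arithmetical properties of the convergents of a continued fraction.
\emph{J. London Math. Soc.}, 14:12--18, 1939.

\bibitem{Lenstra}
H. W. Lenstra, Jr.
Finding small degree factors of lacunary polynomials.
In \emph{Number Theory in Progress, Vol.~1}, pages 267--276. De Gruyter, Berlin, 1999.

\bibitem{Ridout}
D. Ridout.
Rational approximations to algebraic numbers.
\emph{Mathematika}, 4:125--131, 1957.

\bibitem{Shallit}
J. Shallit.
Simple continued fractions for some irrational numbers.
\emph{J. Number Theory}, 11:209--217, 1979.

\bibitem{Stewart}
C. L. Stewart.
On the representation of an integer in two different bases.
\emph{J. Reine Angew. Math.}, 319:63--72, 1980.

\bibitem{Tao}
T. Tao.
Almost all orbits of the Collatz map attain almost bounded values.
\emph{Forum Math. Pi}, 10:e12, 2022.

\end{thebibliography}

\end{document}
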